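# The Exact Rate of Convergence of Spectral Series in the Yang–Lee and Sinh–Gordon Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-particle term of the spectral series is determined at large $n$, with matching upper and lower bounds, for the off-critical Yang–Lee model and for the exponential fields of the Sinh–Gordon model at every coupling. Its decay is governed by a universal constant, which in the Sinh–Gordon case is twice the one in the best known upper bound.

&nbsp;

Integrability gives quantitative access to the scaling region of many two-dimensional statistical models. The $S$-matrix determines the Form Factors $F_n$ of the local fields, and these determine the correlation functions through a spectral series. Consider particles of mass $m$ and a field normalised to unit vacuum expectation value. The size of the $n$-particle term at distance $r$ is

$$
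G_n(r)=\frac1{n!}\int_{\mathbb R^n}|F_n(\beta_1,\dots,\beta_n)|^2\prod_{j=1}^n e^{-mr\cosh\beta_j}\,\frac{d\beta_j}{2\pi}.\tag{1}
$$

In the non-unitary Yang–Lee model the actual term differs from $G_n$ by a sign.

The universal ratios reviewed in [1] can be computed because a few terms of this series suffice at all distances. That observation rests on a threshold argument [2] and on numerical experience [3,4]. Smirnov proved convergence for the Yang–Lee model in an unpublished note, reported in [5]. The strongest estimate known to us is due to Kozlowski [5]. For a large class of fields in the Sinh–Gordon model with coupling $g$, he proved

$$
\ln G_n(r)\le-\frac{3\pi^2\gamma(\pi-\gamma)}{16}\,\frac{n^2}{(\ln n)^3}\,(1+o(1)),\qquad \gamma=\frac{\pi g^2}{8\pi+g^2},\tag{2}
$$

and left the true asymptotics open. We know of no lower bound in either model. Three examples show what will be proved here.

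- Consider the Yang–Lee model. At every distance $r>0$,
$$
\ln G_n(r)=-\frac{\pi^2}{3}\,\frac{n^2}{\ln n}\,(1+o(1)).\tag{3}
$$
The number $\pi^2/3$ does not depend on the mass, the distance or the normalisation of the field.

- Consider the Sinh–Gordon model at any coupling, and any real exponential of the field whose Form Factors do not vanish. At every distance $r>0$,
$$
\ln G_n(r)=-\frac{3\pi^2\gamma(\pi-\gamma)}{8}\,\frac{n^2}{(\ln n)^3}\,(1+o(1)).\tag{4}
$$
The constant is twice the one in (2) and cannot be improved further.

- Consider the Form Factors themselves. Up to a factor $e^{O(n\ln n)}$, uniform in the real rapidities, $|F_n|^2$ is a pure two-body Boltzmann weight. For the Yang–Lee field, with $\beta_{ij}=\beta_i-\beta_j$,
$$
|F_n|^2=e^{O(n\ln n)}\prod_{i<j}\tanh^2\frac{\beta_{ij}}2\;\frac{2\cosh\beta_{ij}-1}{2\cosh\beta_{ij}+1}.
$$

To state the results precisely we recall the exact Form Factors [6–10], which are the only physical input. Let $0<\gamma<\pi$, $s=\sin\gamma$, and

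$$
K_n(z)=\sum_{I\subset\{1,\dots,n\}}z^{|I|}\prod_{i\in I,\;j\notin I}f(\beta_{ij}),\qquad f(\beta)=1-\frac{is}{\sinh\beta}.
$$

Then, with a constant $c\neq0$ depending only on $\gamma$,

$$
|F_n|=|c|^n\,|K_n(-e^{2\pi i\alpha})|\prod_{i<j}|R_\pm(\beta_{ij})|,\tag{5}
$$

where

$$
R_+(\beta)=\exp\left[-2\int_0^\infty\frac{dk}k\,\frac{\sinh\frac{\gamma k}2\sinh\frac{(\pi-\gamma)k}2}{\sinh\pi k\,\cosh\frac{\pi k}2}\cos k(i\pi-\beta)\right],\qquad
R_-(\beta)=\frac{\cosh\beta-1}{\cosh\beta-\cos\gamma}\,\frac1{R_+(\beta)} .
$$

The upper sign describes the Sinh–Gordon field $e^{\pi\alpha g\phi/\gamma}$. The lower sign describes the lightest breathers of the Sine–Gordon model and of the minimal models $\mathcal M_{2,2p+1}$ perturbed by $\Phi_{1,3}$. The Yang–Lee field corresponds to the lower sign with $\gamma=2\pi/3$ and $\alpha=1/3$.

We take $\alpha$ real and non-integer; at integer $\alpha$ all $F_n$ with $n\geq1$ vanish. Throughout, $n\ge2$, the rapidities are real and distinct, and the constants $C$ and $O(\cdot)$ depend only on $\gamma$ and $\alpha$.

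With $\hat U(k)=\int U(t)e^{-ikt}dt$, all the Fourier transforms of logarithms needed below follow from

$$
\int e^{-ikt}\ln\frac{\cosh t-\cos a}{\cosh t-\cos a'}\,dt=\frac{2\pi}k\,\frac{\cosh(\pi-a')k-\cosh(\pi-a)k}{\sinh\pi k},\qquad 0\le a,a'\le\pi.\tag{6}
$$

Define two even functions $w$ and $v$ by

$$
w(t)=\frac12\ln\Big(1+\frac{s^2}{\sinh^2t}\Big),\qquad
\hat w=\frac{2\pi}k\,\frac{\sinh\frac{\gamma k}2\sinh\frac{(\pi-\gamma)k}2}{\sinh\frac{\pi k}2},\qquad
\hat v=\frac{\hat w}{4\cosh^2\frac{\pi k}2}.
$$

On the real axis $\ln|R_+|=2v-w$. The potentials $U_\pm=-\ln|R_\pm|-2v$ are therefore

$$
U_+=w-4v,\qquad \hat U_+=\hat w\,\tanh^2\frac{\pi k}2,\tag{7}
$$

$$
U_-=\frac12\ln\frac{(\cosh t+1)(\cosh t-\cos\gamma)}{(\cosh t-1)(\cosh t+\cos\gamma)},\qquad
\hat U_-=\frac{2\pi}k\,\frac{\sinh\frac{\gamma k}2\cosh\frac{(\pi-\gamma)k}2}{\cosh\frac{\pi k}2}.\tag{8}
$$

**Theorem 1.** *All zeros of $K_n(z)$ are real and negative. Uniformly in the rapidities,*

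$$
\ln|K_n(-e^{2\pi i\alpha})|=\sum_{i,j}v(\beta_{ij})+O(n\ln n),
$$

*and hence*

$$
|F_n|^2=\exp\Big[-\sum_{i\ne j}U_\pm(\beta_{ij})+O(n\ln n)\Big].\tag{9}
$$

**Theorem 2.** *Define $L$ by $mr\,L^2e^L=n$ for the upper sign and by $mr\,Le^L=n$ for the lower sign. Uniformly in all $n$ and $r$ for which $L\ge1$,*

$$
\ln G_n(r)=-\big(1+O(1/L)\big)\,\mathcal E_\pm+O\big(n\ln(nL)\big),\qquad
\mathcal E_+=\frac{3\pi^2\gamma(\pi-\gamma)}8\,\frac{n^2}{L^3},\quad 
\mathcal E_-=\frac{\pi\gamma}2\,\frac{n^2}{L}.
$$

At fixed $r$ one has $L\sim\ln n$, which gives (3) and (4). Summing over $n$ shows that the same asymptotics hold for the tail $\sum_{N\ge n}G_N(r)$.

The main difficulty is that the $2^n$ terms of $K_n$ are complex and cancel strongly. The estimate of [5] takes absolute values term by term and leads to a gas with potential $U_+/2$. The cancellations supply the other half. We control them by comparing $K_n(1)$ with the determinant of a positive operator, and we pass to other values of $z$ by locating the zeros.

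&nbsp;

*Two inequalities for a logarithmic gas.* We use these standard tools of random matrix theory [11,5] twice. Let $U$ be one of $w,U_+,U_-$. Then $\hat U>0$ for $k\ne0$, and $U-\frac12\ln(1+t^{-2})$ is bounded and Lipschitz. If $\varphi\in L^2$ is real, $\|\varphi\|_\infty+\|\varphi'\|_\infty\le Cn$ and $N\le n$, then

$$
\sum_{i\ne j}^N U(t_i-t_j)\ge2\sum_{i=1}^N\varphi(t_i)-\|\varphi\|_U^2-O(n\ln n),\qquad 
\|\varphi\|_U^2=\int\frac{|\hat\varphi|^2}{\hat U}\,\frac{dk}{2\pi}.\tag{10}
$$

To see this, let $P_\epsilon$ be the Poisson kernel, $\hat P_\epsilon=e^{-\epsilon|k|}$, and take $\epsilon=n^{-2}$. Convolution with $P_\epsilon$ turns $\frac12\ln(1+t^{-2})$ into $\frac12\ln\frac{t^2+(1+\epsilon)^2}{t^2+\epsilon^2}$. It changes a bounded Lipschitz function by $O(\epsilon\ln\frac1\epsilon)$ times its norm. Hence $U*P_\epsilon\le U+C\epsilon\ln\frac1\epsilon$ and $(U*P_\epsilon)(0)\le C\ln n$. Completing the square in Fourier space gives

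$$
\sum_{i,j}(U*P_\epsilon)(t_i-t_j)\ge2\sum_i(\varphi*P_{\epsilon/2})(t_i)-\|\varphi\|_U^2 ,
$$

and (10) follows.

In the other direction, for a weight $\omega$ and a probability density $\rho$, Jensen's inequality gives

$$
\ln\int e^{-\sum_{i\ne j}U(t_i-t_j)}\prod_{i=1}^N\omega(t_i)\,dt_i\;\ge\; N\!\int\rho\ln\frac\omega\rho-N(N-1)\langle\rho,U*\rho\rangle.\tag{11}
$$

&nbsp;

*A positive determinant.* Put $x_j=e^{\beta_j}$, $q=e^{i\gamma}$ and $c_i=\prod_{j\ne i}f(\beta_{ij})$. Expanding in principal minors and using Cauchy's determinant, as for the Lax matrix of [12], one finds

$$
K_n(z)=\det(1+zM),\qquad M_{ij}=c_i\,\frac{is}{\sinh(\beta_{ij}+i\gamma)}=c_i\,\frac{(q-q^{-1})x_ix_j}{qx_i^2-q^{-1}x_j^2}.
$$

Let $A$ and $B$ be the Cauchy matrices $1/(a_i+\bar a_j)$ built with $a_j=q^{1/2}x_j$ and $a_j=-iq^{1/2}x_j$ respectively. Both are positive definite, since $\mathrm{Re}\,a_j>0$. By partial fractions,

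$$
x_iM_{ij}x_j^{-1}=s\,q^{-1/2}c_ix_i\,(B+iA)_{ij}.\tag{12}
$$

The function

$$
\Phi(u)=\prod_j\frac{(u-qx_j)(u+q^{-1}x_j)}{u^2-x_j^2}
$$

has residue $-is\,c_lx_l$ at $u=x_l$. On the imaginary axis,
$$
\Phi(iy)=\prod_j\Big(1-\frac{2sx_jy}{x_j^2+y^2}\Big)\ge0 .
$$
Define $V:\mathbb C^n\to L^2(\mathbb R,dy)$ by

$$
(Vp)(y)=\Big(\frac{\Phi(iy)}{2\pi}\Big)^{1/2}\sum_j\frac{p_j}{iy+q^{-1}x_j}.
$$

The entry $(V^\dagger V)_{ij}$ is the integral of $\Phi(u)/[(qx_i-u)(u+q^{-1}x_j)]$ along the imaginary axis, with measure $du/2\pi i$. Both explicit poles are cancelled by zeros of $\Phi$. Closing the contour to the right therefore gives

$$
V^\dagger V=s\,B\,\mathrm{diag}(c_lx_l)\,A .
$$

Together with (12), this shows that $M$ is similar to $q^{-1/2}V^\dagger V(A^{-1}+iB^{-1})$. Thus

$$
K_n(z)=\det\big(1+zq^{-1/2}(\mathcal N_A+i\mathcal N_B)\big),\qquad \mathcal N_A=VA^{-1}V^\dagger,\quad\mathcal N_B=VB^{-1}V^\dagger.\tag{13}
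$$

The operators $\mathcal N_A,\mathcal N_B$ are non-negative and act on the $n$-dimensional range of $V$.

Let $\mathcal N=\mathcal N_A+\mathcal N_B$ and $\Delta=\det(1+\mathcal N)$. Multiply $1+q^{-1/2}(\mathcal N_A+i\mathcal N_B)$ on both sides by $(1+\mathcal N)^{-1/2}$. The result has norm at most $1$, by the Cauchy–Schwarz inequality. Its Hermitian part is at least $c_0=\min(\cos\frac\gamma2,\sin\frac\gamma2)$. Consequently

$$
c_0^n\,\Delta\le|K_n(1)|\le\Delta.\tag{14}
$$

The kernels of $\mathcal N_A$ and $\mathcal N_B$ are explicit. Cauchy's formula for a bordered determinant reads

$$
\sum_{i,j}\frac{(A^{-1})_{ij}}{(\zeta+\bar a_i)(a_j+\bar\zeta')}=\frac{1-\mathsf b(\zeta)\overline{\mathsf b(\zeta')}}{\zeta+\bar\zeta'},\qquad \mathsf b(\zeta)=\prod_l\frac{\zeta-a_l}{\zeta+\bar a_l},
$$

and likewise for $B$. We apply it with $\zeta=iq^{1/2}y$ for $A$ and $\zeta=-q^{1/2}y$ for $B$. In both cases the function $\theta=\Phi(iy)^{1/2}\,\mathsf b(\zeta)$ has modulus one.

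Pass unitarily to the variable $t=\ln|y|$ on each half-line. The compressions of $\mathcal N_A$ to the two half-lines are then

$$
\Omega^{1/2}h_A\Omega^{1/2}-\theta_Ah_A\bar\theta_A\quad(y<0),\qquad\quad
\theta_Ah_A\bar\theta_A-\Phi^{1/2}h_A\Phi^{1/2}\quad(y>0),\tag{15}
$$

and similarly for $B$. Here

$$
\Omega(t)=\prod_j\Big(1+\frac s{\cosh(t-\beta_j)}\Big),
$$

and $h_A,h_B$ are convolution operators with symbols

$$
\hat h_A=\frac{e^{(\pi-\gamma)k}}{2\cosh\pi k},\qquad \hat h_B=\frac{e^{-\gamma k}}{2\cosh\pi k}.
$$

Both symbols lie between $0$ and $1$. Moreover $h\le h_A+h_B\le2h$, where

$$
\hat h(k)=\frac{e^{(\pi/2-\gamma)k}}{2\cosh\frac{\pi k}2},\qquad h(t)=\frac{i}{2\pi\sinh(t+i\gamma)}.
$$

Introduce the positive trace-class operator $S=(\Omega-1)^{1/2}h\,(\Omega-1)^{1/2}$. By Cauchy's determinant, the $N$-th elementary symmetric function of its eigenvalues is

$$
Z_N=\frac1{N!\,(2\pi s)^N}\int e^{-\sum_{i\ne j}w(t_i-t_j)}\prod_{i=1}^N\big(\Omega(t_i)-1\big)\,dt_i .
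$$

We now compare $\Delta$ with the $Z_N$. Let $\Pi$ be multiplication by $(1-1/\Omega)^{1/2}$ on $y<0$ and by $0$ on $y>0$, and put $\mathcal N'=\Pi\mathcal N\Pi$. By (15), each diagonal block of the positive operator $(1-\Pi^2)^{1/2}\mathcal N(1-\Pi^2)^{1/2}$ has norm at most $2$. The whole operator therefore has norm at most $4$.

With $V_1=V(A^{-1}+B^{-1})^{1/2}$ we have $\Delta=\det(1+V_1^\dagger V_1)$. Splitting the $n\times n$ matrix $V_1^\dagger V_1$ into $V_1^\dagger\Pi^2V_1+V_1^\dagger(1-\Pi^2)V_1$ gives

$$
\det(1+\mathcal N')\le\Delta\le5^n\det(1+\mathcal N').
$$

Again by (15), $\mathcal N'\le2S$ and $S\le\mathcal N'+\mathcal R$, where $\mathcal R=\Pi(\theta_Ah_A\bar\theta_A+\theta_Bh_B\bar\theta_B)\Pi\ge0$. Since

$$
\int(1-1/\Omega)\,dt\le\int\ln\Omega\,dt=n\gamma(\pi-\gamma),\tag{16}
$$

we have $\mathrm{Tr}\,\mathcal R\le Cn$. The rank of $\mathcal N'$ is at most $n$, and $Z_N\le\det(1+S)\le e^{\mathrm{Tr}\,\mathcal R}\det(1+\mathcal N')$. It follows that

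$$
e^{-Cn}\max_{N\le n}Z_N\le\Delta\le e^{Cn}\max_{N\le n}Z_N.\tag{17}
$$

The gas $Z_N$ has an explicit equilibrium density. By (6),

$$
\ln\Omega=2\,w*\sigma,\qquad\sigma(t)=\sum_j\frac1{2\pi\cosh(t-\beta_j)},\qquad\int\sigma=\frac n2 .
$$

Its energy is

$$
H=\langle\sigma,w*\sigma\rangle=\sum_{i,j}v(\beta_{ij})\ge0 .
$$

For the upper bound, apply (10) with $U=w$ and $\varphi=\frac12\ln\Omega$, so that $\|\varphi\|_w^2=H$. Writing $\Omega-1=\Omega\,(1-1/\Omega)$ and using (16), we obtain $\ln Z_N\le H+O(n\ln n)$ for all $N\le n$.

For the lower bound, apply (11) with $N=\lceil n/2\rceil$, $\rho=2\sigma/n$ and $\omega=\Omega-1$. We have

$$
N\!\int\rho\ln\Omega\ge2H,\qquad N(N-1)\langle\rho,w*\rho\rangle\le H,\qquad 1-\frac1\Omega\ge\frac{2\pi s\,\sigma}{1+n}\ge\frac{\pi s}2\,\rho .
$$

Hence $\ln Z_N\ge H-O(n\ln n)$. Combining these bounds with (14) and (17),

$$
\ln|K_n(1)|=H+O(n\ln n).\tag{18}
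$$

&nbsp;

*The zeros of $K_n$.* We next show that the eigenvalues of $M$ are real. Since $K_n$ depends on $\gamma$ only through $s$, we may assume $\gamma\le\pi/2$ in this step. For $p,p'\in\mathbb C^n$ put

$$
\psi_p(u)=\sum_jp_j\,\frac{u-x_j}{u+x_j},\qquad W(u)=\prod_j(u+q^{1/2}x_j)(u+q^{-1/2}x_j),
$$

$$
Y_{p,p'}(u)=W(u)\big[\psi_p(q^{1/2}u)-\psi_{p'}(q^{-1/2}u)\big].
$$

This is a polynomial. For $p'=p$ we call it $Y_p$; it has degree less than $2n$ and vanishes at $u=0$.

Define Hermitian matrices $T_0,T_\pm$ and diagonal matrices $\delta,D$ by

$$
(T_\nu)_{ij}=-i\tanh\frac{\beta_{ij}+i\nu\gamma}2\quad(\nu=0,\pm1),\qquad
\delta_i=\prod_{l\ne i}\tanh\frac{\beta_{il}}2,\qquad 
D_i=-i\,\delta_i\prod_{l=1}^n\tanh\frac{\beta_{il}+i\gamma}2 .
$$

With $u_i^\pm=q^{\pm1/2}x_i$, direct substitution gives, for $Y=Y_{p,p'}$,

$$
\begin{aligned}
Y(u_i^+)&=iW(u_i^+)\,(T_+p-T_0p')_i, &\qquad Y(-u_i^+)&=-iW(u_i^+)\,D_ip'_i,\\
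Y(u_i^-)&=iW(u_i^-)\,(T_0p-T_-p')_i, &\qquad Y(-u_i^-)&=-iW(u_i^-)\,\bar D_ip_i .
\end{aligned}\tag{19}
$$

**Lemma.** *The Hermitian matrix*

$$
\mathcal B=\begin{pmatrix}T_+-T_0&-D\\-\bar D&T_0-T_-\end{pmatrix}
$$

*is non-negative, and its kernel is spanned by a single vector of the form $(p_0,p_0)$.*

*Proof.* By (19), $(p,p')\in\ker\mathcal B$ if and only if $Y_p(u)+Y_{p'}(-u)$ vanishes at the $2n$ points $u_i^+$ and $-u_i^-$. In that case it vanishes identically, which means that $Y_{p+p'}$ is odd and $Y_{p-p'}$ is even. One odd solution $p_0\ne0$ is obtained from $\psi_{p_0}=\prod_j\frac{x_j-u}{x_j+u}+\mathrm{const}$. To determine the kernel it suffices to show that $p=0$ in two cases: when $Y_p$ is even, and when $Y_p$ is odd with $Y_p'(0)=0$.

Let $\psi=\psi_p-\psi_p(0)$ and $\chi(u)=Y_p(u)/W(u)=\psi(q^{1/2}u)-\psi(q^{-1/2}u)$. The function $\psi$ is analytic off the negative axis and bounded at infinity. It is $O(u)$ at the origin. In the odd case it is $O(u^3)$, because $\chi=O(u^3)$ and $\sin\frac\gamma2,\ \sin\gamma\ne0$.

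Consider the Mellin transform $\mathcal M(\zeta)=\int_0^\infty\psi(u)u^{-\zeta-1}du$ on the line $\zeta=\kappa+ik$. Choose $\kappa=\pi/(2\pi-\gamma)<1$ in the even case and $\kappa=3\pi/(2\pi-\gamma)<3$ in the odd case. Rotating the contour shows that the transforms of $\chi(u)$ and $\chi(-u)$ are

$$
2i\sin\tfrac{\gamma\zeta}2\;\mathcal M,\qquad -2i\sin\big((\pi-\tfrac\gamma2)\zeta\big)\,\mathcal M=\mp2i\cosh\big((\pi-\tfrac\gamma2)k\big)\,\mathcal M,
$$

where the upper sign refers to the even case. The real part of Parseval's identity is then

$$
\pm\int_0^\infty\frac{|Y_p(u)|^2}{W(u)W(-u)}\,\frac{du}{u^{2\kappa+1}}
=\mp\frac2\pi\sin\frac{\gamma\kappa}2\int\cosh\frac{\gamma k}2\,\cosh\big((\pi-\tfrac\gamma2)k\big)\,|\mathcal M|^2\,dk .
$$

Since $W>0$ on the real axis and $\sin\frac{\gamma\kappa}2>0$, both sides must vanish. Thus $p=0$, and the kernel is as claimed.

It follows that the signature of $\mathcal B$ is constant for $0<\gamma\le\pi/2$. We compute it as $\gamma\to0$. Let $\Gamma_{ij}=1/\cosh\frac{\beta_{ij}}2$, and let $\circ$ denote the entrywise product. Then

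$$
\frac{\mathcal B}{\sin(\gamma/2)}\longrightarrow\begin{pmatrix}\Gamma\circ\Gamma&-\delta^2\\-\delta^2&\Gamma\circ\Gamma\end{pmatrix},
$$

which is unitarily equivalent to the direct sum of $\Gamma\circ\Gamma\pm\delta^2$. The block with the plus sign is positive definite. The inverse of the positive Cauchy matrix $\Gamma$ is $\delta^{-1}\Gamma\delta^{-1}$, so

$$
\Gamma\circ\Gamma-\delta^2=\delta\,(\Gamma\circ\Gamma^{-1}-1)\,\delta .
$$

This is non-negative by Fiedler's inequality [13]. Indeed, for a real vector $\xi$ and $X=\Gamma^{-1/2}\mathrm{diag}(\xi)\,\Gamma^{1/2}$,

$$
\xi^T(\Gamma\circ\Gamma^{-1}-1)\,\xi=\tfrac12\|X-X^T\|_{\rm HS}^2 .
$$

The right side vanishes only if $\mathrm{diag}(\xi)$ commutes with $\Gamma$, that is, only for constant $\xi$. Hence $\mathcal B$ has $2n-1$ positive eigenvalues for small $\gamma$, and the remaining one is zero. ∎

Now let $M\eta=\lambda\eta$ with $\eta\ne0$, and form the non-zero odd polynomial

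$$
Y(u)=\prod_l(u^2-q^{-1}x_l^2)\sum_j\frac{\eta_jx_ju}{u^2-q^{-1}x_j^2}.
$$

Since $Y/W$ vanishes at $0$ and $\infty$, partial fractions give $Y=Y_{p,p'}$ for some $(p,p')\neq0$. Inserting $c_i=\prod_{l\ne i}(x_i-qx_l)(x_i+q^{-1}x_l)/(x_i^2-x_l^2)$, the eigenvalue equation becomes

$$
Y(u_i^+)=-\lambda\,Y(u_i^-)\prod_l\frac{qx_i-x_l}{q^{-1}x_i-x_l}=\lambda\,Y(u_i^-)\,\frac{D_iW(u_i^+)}{\bar D_iW(u_i^-)} .
$$

By the right column of (19) and the oddness of $Y$, this says $p'=\lambda p$. Comparing the two columns of (19) then gives

$$
T_+p=\lambda(T_0+D)p,\qquad\lambda T_-p=(T_0-\bar D)p .
$$

With the real numbers $Q_\nu=p^\dagger T_\nu p$ and with $d=p^\dagger Dp$, we obtain

$$
Q_+=\lambda(Q_0+d),\qquad\lambda Q_-=Q_0-\bar d,\qquad\text{hence}\qquad Q_++|\lambda|^2Q_-=2\bar\lambda\,Q_0 .
$$

Suppose $\lambda$ is not real. Then $Q_0=0$, and the quadratic form of $\mathcal B$ on $(p,\lambda p)$ equals

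$$
Q_+-|\lambda|^2Q_--\lambda d-\bar\lambda\bar d=0 .
$$

By the Lemma, $(p,\lambda p)$ is proportional to $(p_0,p_0)$, so $\lambda=1$. This is a contradiction.

The eigenvalues $\lambda_j$ of $M$ are therefore real. They are non-negative by (13), because $q^{-1/2}(\mathcal N_A+i\mathcal N_B)$ has non-negative Hermitian part. Their product is the leading coefficient of $K_n$, which is $1$. Thus $K_n(z)=\prod_j(1+\lambda_jz)$ with all $\lambda_j>0$, and

$$
|\sin\pi\alpha|^n\,K_n(1)\le|K_n(-e^{2\pi i\alpha})|\le K_n(1).
$$

Together with (18) and (5), this proves Theorem 1.

&nbsp;

*Integration over the rapidities.* By (9), $G_n$ is the partition function of a gas with potential $U_\pm$ in the external field $mr\cosh\beta$, up to a factor $e^{O(n\ln n)}$. Put $b=\pi^2\gamma(\pi-\gamma)/4$, so that $\mathcal E_+=3bn^2/2L^3$. From (7), (8) and $\hat w\le\hat w(0)=\gamma(\pi-\gamma)$ we have

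$$
\hat U_+\le bk^2,\qquad\frac1{\hat U_+}\le\frac1{bk^2}+C(1+k^2),\qquad
\hat U_-(0)=\pi\gamma,\qquad\frac1{\hat U_-}\le\frac1{\pi\gamma}+Ck^2.\tag{20}
$$

For the lower bound on $G_n$, apply (11) with $N=n$, $\omega=e^{-mr\cosh\beta}$ and one of the following densities on $[-L,L]$:

$$
\rho_+=\frac3{4L}\Big(1-\frac{\beta^2}{L^2}\Big),\qquad\rho_-=\frac1{2L}.
$$

Both are at most $1$, so their entropies are non-negative. Their energies satisfy

$$
\langle\rho_+,U_+*\rho_+\rangle\le b\int\rho_+'^{\,2}=\frac{3b}{2L^3},\qquad
\langle\rho_-,U_-*\rho_-\rangle=\int U_-(t)\,\frac{(2L-|t|)_+}{4L^2}\,dt=\frac{\pi\gamma}{2L}+O(L^{-2}).
$$

By the definition of $L$, the field term $n\,mr\int\rho_\pm\cosh\beta$ is at most $3n^2/2L^4$ and $n^2/2L^2$ respectively. In both cases it is $O(\mathcal E_\pm/L)$. This proves the lower bound in Theorem 2.

For the upper bound, put $L'=L+L_0$, with a constant $L_0$ to be chosen. Let $\tau$ be an even cutoff with values in $[0,1]$, equal to $1$ on $[-L',L']$, and falling to $0$ over unit intervals with a fixed smooth profile. Apply (10) with

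$$
\varphi_+=\mu_+(\beta\tau)',\quad\mu_+=\frac{3bn}{2L^3},\qquad\qquad
\varphi_-=\mu_-\tau,\quad\mu_-=\frac{\pi\gamma n}{2L}.
$$

On $[-L',L']$ we have $\varphi_\pm=\mu_\pm$. Outside this interval, $\varphi_-\ge0$ and $\varphi_+\ge-C\mu_+L'$. There, $\frac{mr}2\cosh\beta$ is at least $e^{L_0}n/4L^2$ for the upper sign and $e^{L_0}n/4L$ for the lower sign. For $L_0$ large enough, depending only on $\gamma$, we therefore have

$$
2\varphi_\pm+\tfrac{mr}2\cosh\beta\ge2\mu_\pm\qquad\text{on all of }\mathbb R .
$$

By (20),

$$
\|\varphi_+\|_{U_+}^2\le\mu_+^2\Big(\frac{2L^3}{3b}+CL^2\Big),\qquad
\|\varphi_-\|_{U_-}^2\le\mu_-^2\Big(\frac{2L}{\pi\gamma}+C\Big).
$$

In both cases $\|\varphi_\pm\|^2_{U_\pm}\le(1+C/L)\,\mathcal E_\pm$, while $2\mu_\pm n=2\mathcal E_\pm$. Hence, for every configuration,

$$
\sum_{i\ne j}U_\pm(\beta_{ij})+\frac{mr}2\sum_j\cosh\beta_j\ge(1-C/L)\,\mathcal E_\pm-O(n\ln n).
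$$

The remaining half of the external field integrates to

$$
\Big(\int e^{-\frac{mr}2\cosh\beta}\,d\beta\Big)^n\le(CL)^n,
$$

since $\ln(1/mr)\le3L$. This completes the proof of Theorem 2.

&nbsp;

In conclusion, the rate at which these spectral series converge is itself an exactly computable universal quantity. It is fixed by the small-$k$ behaviour of the effective potential. In the Yang–Lee model $\hat U_-(0)>0$, the rapidities spread uniformly over an interval of length $2L$, and the exponent is of order $n^2/L$. In the Sinh–Gordon model $\hat U_+$ has a double zero at $k=0$, so only density gradients cost energy and the exponent is of order $n^2/L^3$. In the range $L\ge1$ the distance enters only through $L\approx\ln(n/mr)$, which explains why the fast convergence deteriorates so slowly at short distances.

Our results do not cover descendant fields, the elementary Sinh–Gordon field, or states containing heavier bound states. In particular, the exact rate for the Ising model in a magnetic field is not obtained here and is the natural next problem.
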